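\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\x}{{\bf x}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bg}{{\bf g}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\fmaj}{\operatorname{fmaj}}
\newcommand{\SYT}{\operatorname{SYT}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sign}}

\title[Tensorial powers of coinvariant spaces]{Tensorial powers of the coinvariant spaces of hyperoctahedral groups and wreath products}
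\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decompose every tensor power of the coinvariant space of $G(r,1,n)$, and in particular of the hyperoctahedral group, into explicit irreducible submodules with explicit bases. On the trivial component, our basis replaces the symmetrized compact monomials, which we show can be linearly dependent from the third power on.
\end{abstract}
\maketitle
{\parskip=0pt\footnotesize \tableofcontents}
\parskip=6pt

\section{Introduction}
Bergeron and Biagioli \cite{BB} studied the diagonal action of $B_n$ on the tensor square of its coinvariant space. They obtained a basis of the trivial component, indexed by compact diagrams, and the Hilbert series of the alternating component. Here we construct a basis of \emph{every} isotypic component of \emph{every} tensor power, for all the groups $G(r,1,n)$. Each basis element comes from a single compact monomial, to which one applies $\binom n2$ explicit operators and a Young symmetrizer (Theorem \ref{main}).

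For the first power, bases adapted to the irreducible decomposition are given by the higher Specht polynomials of \cite{ATY}; see \cite{Gil} for their extension to several sets of variables. For the trivial component of the square, see also \cite{Allen,BL,GS,Gom,Rei}. For higher powers the graded multiplicities are known, by \cite{AR,Cas,GG} for the trivial representation and by \cite{Rom} for all representations of $S_n$. A basis of the trivial component of all powers is stated in \cite[Section 8]{Cas}, but that statement fails for three or more factors (Proposition \ref{failure}). We know of no earlier explicit basis for those powers, nor for a general component of the square. For $S_n$, the trivial and alternating cases are the ``secondary invariants'' and ``shapes'' of the physics literature (see e.g., \cite{GRT,Sun}).

We first recall descent monomials and compact diagrams. We then make every tensor power into a module over a graded Hecke algebra, and use this structure to reduce the problem to the first power. The last two sections specialize the result to the trivial and alternating components, and extend it to $G(r,p,n)$.

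\section{Diagonal action of a wreath product}\label{action}
Let $\KK$ be a field of characteristic zero containing a primitive $r^{\rm th}$ root of unity $\zeta$. The group $G=G(r,1,n)$ consists of the {\em colored permutations} $g=(\s;c)$, with $\s\in S_n$ and $c\in(\ZZ/r\ZZ)^n$. It acts on $Q=\KK[\x]=\KK[x_1,\ldots,x_n]$ by $g\cdot x_m=\zeta^{c_m}x_{\s(m)}$, so that
\begin{equation}\label{product}
(\s;c)(\s';c')=(\s\s';c''),\qquad c''_m=c_{\s'(m)}+c'_m .
\end{equation}
The cases $r=1$ and $r=2$ are $S_n$ and $B_n$, and there one may take $\KK=\mathbb Q$. We write $(ij)$ for transpositions, and $s_i=(i\ i+1)$.

The ring $Q^G$ is generated by the elementary symmetric polynomials $e_j(\x^r)$ in the $r^{\rm th}$ powers of the variables. The quotient $Q_G$ of $Q$ by the ideal they generate is the {\em coinvariant space}. By Chevalley's theorem \cite{Chev}, $Q$ is free over $Q^G$ and $Q_G$ affords the regular representation. Fix $k\ge1$, and set
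$$R=Q^{\otimes k}=\KK[\x^{(1)},\ldots,\x^{(k)}],\qquad \Lambda=(Q^G)^{\otimes k},\qquad \CC=R/\Lambda_+R=Q_G^{\otimes k},$$
with $G$ acting diagonally. Since $R$ is free over $\Lambda$, a family of homogeneous polynomials is a $\Lambda$-basis of $R$ exactly when its image is a basis of $\CC$. We use the same notation for a polynomial and its image.

Let $t_i\in G$ multiply $x_i$ by $\zeta$ and fix the other variables, and let $\TT$ be the group generated by the $t_i$. A vector $v$ of a $G$-module has {\em color} $j$ at position $i$ if $t_iv=\zeta^jv$. For an operator $X$ on such a module, the average
$$\overline X:=r^{-n}\sum_{t\in\TT}tXt^{-1}$$
is the part of $X$ that preserves colors. In particular
$$\tau_{ij}:=\overline{(ij)}=\pi_{ij}\,(ij),\qquad\text{where}\quad \pi_{ij}:=\frac1r\sum_{l=0}^{r-1}t_i^lt_j^{-l}$$
projects on the vectors having equal colors at $i$ and $j$. When $r=1$ all bars can be ignored.

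\section{Descent monomials}
For $\ba\in\NN^n$, let $\ba^+$ be the weakly decreasing rearrangement of $\ba$. Partitions are compared lexicographically. A {\em drop} exchanges two entries $a_i>a_j$ with $i<j$. We write $\bb\prec\ba$, or $\x^\bb\prec\x^\ba$, if either $\bb^+<\ba^+$ or $\bb$ results from $\ba$ by one or more drops. This is a partial order.

The {\em classifying element} of $\ba$ is the colored permutation $(\s;c)$ such that $\s(1),\ldots,\s(n)$ lists the positions by decreasing value of $a_i$, with ties read from left to right, and $c_m\equiv a_{\s(m)} \pmod r$. Conversely, given $g=(\s;c)$, define a partition $f(g)=(f_1,\ldots,f_n)$ by the conditions $f_m\equiv c_m\pmod r$, $0\le f_n<r$, and
$$f_m-f_{m+1}\in\begin{cases}\{0,\ldots,r-1\}&\text{if }\s(m)<\s(m+1),\\ \{1,\ldots,r\}&\text{otherwise.}\end{cases}$$
The vectors classified by $g$ are exactly those of the form
\begin{equation}\label{class}
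a_{\s(m)}=f_m(g)+r\mu_m,\qquad \mu_1\ge\cdots\ge\mu_n\ge0 .
\end{equation}
The smallest one gives the {\em descent monomial} $\x_g:=\prod_m x_{\s(m)}^{f_m(g)}$, whose degree is the {\em flag-major index} $\fmaj(g)$. We write $g'\prec g$ when $\x_{g'}\prec\x_g$. The following straightening law is known (see \cite{ABR,BaBi,GS}); we need it in this precise form.

\begin{lem}\label{straight}
If $\x^\ba$ is not a descent monomial, then in $Q_G$ we have $\x^\ba+\sum_\bb\x^\bb=0$, where the sum is over some set of vectors $\bb\prec\ba$. The descent monomials form a basis of $Q_G$, in which $\x^\ba$ only involves elements $\x_g\preceq\x^\ba$.
\end{lem}
\begin{proof}
In \eqref{class} choose $j$ with $\mu_j>\mu_{j+1}$, where $\mu_{n+1}=0$. Subtract $r$ from the entries of $\ba$ at the positions $I_0=\{\s(1),\ldots,\s(j)\}$. The result $\ba'$ is still classified by $g$. The terms $\x^\bb$ of $e_j(\x^r)\x^{\ba'}$ are obtained by adding $r$ to $\ba'$ on a $j$-element set $I$, and $I=I_0$ gives $\ba$.

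For any $I$ and $m$, the sum of the $m$ largest entries of $\bb$ is at most that of $\ba$. Equality for $m=j$ forces $I$ to carry $j$ largest entries of $\ba'$. Hence either $\bb^+<\ba^+$, or $I$ differs from $I_0$ only among the positions where $\ba'$ equals $a'_{\s(j)}$. As $I_0$ uses the leftmost of these, $\bb$ then results from $\ba$ by drops. The second assertion follows by induction, since $\dim Q_G=|G|$.
\end{proof}

\section{Compact diagrams}
Let $\bg=(g_1,\ldots,g_k)\in G^k$, and let $\s_\nu$ be the permutation underlying $g_\nu$. The {\em compact monomial} of $\bg$ is
\begin{equation}\label{compact}
\x_\bg:=\prod_{\nu=1}^k\prod_{m=1}^n\Big(x^{(\nu)}_{\s_1\cdots\s_\nu(m)}\Big)^{f_m(g_\nu)}
=\x_{g_1}\otimes\s_1\x_{(g_2,\ldots,g_k)} .
\end{equation}
Its multidegree is $(\fmaj(g_1),\ldots,\fmaj(g_k))$, and we call its $k\times n$ matrix of exponents a {\em compact diagram}. The construction goes back to \cite{GG}. By Lemma \ref{straight} and induction on $k$, the $\x_\bg$ form a basis of $\CC$. If $g_1\cdots g_k=(\s;c)$, then \eqref{product} gives
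\begin{equation}\label{color}
t_{\s(m)}\x_\bg=\zeta^{c_m}\x_\bg .
\end{equation}

For $r=k=2$, the diagrams with $g_1g_2=1$ are the compact $e$-diagrams of \cite{BB}, up to the order of their columns, and their symmetrizations form a basis of $\CC^G$. For any $k$ there are $\dim\CC^G=|G|^{k-1}$ tuples with $g_1\cdots g_k=1$. The statement in \cite[Section 8]{Cas} is that the symmetrizations of the corresponding monomials always form a basis. The straightening argument given there treats all error terms as having smaller exponent partitions, which overlooks those coming from drops. The Hilbert series found in \cite{Cas} is correct, but the family need not be a basis.

\begin{prop}\label{failure}
Let $n=4$ and $k\ge3$, with $r$ arbitrary. The symmetrizations of the monomials $\x_\bg$ with $g_1\cdots g_k=1$ do not span $\CC^G$.
\end{prop}
\begin{proof}
Let $u_i\in\KK^4$ be the $i^{\rm th}$ unit vector minus $\frac14(1,1,1,1)^{\rm T}$, and set $A_{ij}=u_iu_j^{\rm T}-u_ju_i^{\rm T}$. Thus $A_{ij}=-A_{ji}$ and $\sum_jA_{ij}=0$. Let $\phi$ be the linear map on $Q$ that sends $x_i^{2r}x_j^r$ to $A_{ij}$ for $i\ne j$, and all other monomials to $0$. The two relations above show that $\phi$ kills
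$$p_1(\x^r)x_i^{2r},\qquad p_1(\x^r)x_i^rx_j^r,\qquad p_2(\x^r)x_i^r,\qquad p_3(\x^r),$$
where the $p_l$ are power sums. Hence $\phi$ is defined on $Q_G$. The formula
$$\psi(P_1\otimes\cdots\otimes P_k)=\tr\big(\phi(P_1)\phi(P_2)\phi(P_3)\big)\,P_4(0)\cdots P_k(0)$$
defines a $G$-invariant linear form on $\CC$. It is nonzero, since $\tr(A_{12}A_{23}A_{31})=1/4$, and so it is nonzero on $\CC^G$.

Suppose that $g_1\cdots g_k=1$ and $\psi(\x_\bg)\neq0$. Then $g_\nu=1$ for $\nu>3$, while $g_1,g_2,g_3$ are uncolored and belong to $\{3214,\,4213,\,4312\}$. The second of these permutations is a $3$-cycle fixing $2$. The other two are odd, and no product of two odd ones is a $3$-cycle fixing $2$. Therefore $g_1=g_2=g_3=4213$, and $\psi(\x_\bg)=\tr(A_{42}A_{32}A_{12})$. Now $\tr(ABC)$ is an alternating function of three skew-symmetric matrices, and $A_{42}+A_{32}+A_{12}=0$. Thus $\psi(\x_\bg)=0$, a contradiction.
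\end{proof}

We will keep the compact monomials, but modify them before symmetrizing.

\section{Hecke modules}
By a {\em Hecke module} we mean a $G$-module $N$ with linear operators $\xi_1,\ldots,\xi_n$ such that
\begin{enumerate}
\item[(H1)] the $\xi_i$ commute with each other and with $\TT$;
\item[(H2)] $\xi_{i+1}=s_i\xi_is_i+\tau_{i,i+1}$, and $s_i\xi_j=\xi_js_i$ for $j\ne i,i+1$;
\item[(H3)] $e_j(\xi_1,\ldots,\xi_n)=e_j(1,\ldots,n)$ for all $j$.
\end{enumerate}
These are the modules, with one fixed regular central character, of the generalized graded Hecke algebra of \cite{RS}. The simplest example is the trivial module $\KK$, with $\xi_i=i$. The facts in this section are standard.

Abbreviating $\pi=\pi_{i,i+1}$, the first relation in (H2) reads
\begin{equation}\label{cross}
s_i\xi_i=\xi_{i+1}s_i-\pi,\qquad s_i\xi_{i+1}=\xi_is_i+\pi .
\end{equation}
From (H2) alone we see that the operators $\eta_i=\xi_i-\sum_{j<i}\tau_{ij}$ satisfy $s_l\eta_is_l=\eta_{s_l(i)}$, and hence $\s\eta_m\s^{-1}=\eta_{\s(m)}$ for all $\s\in S_n$. For $i=\s(m)$, this says that
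\begin{equation}\label{conj}
\s\xi_m\s^{-1}=\xi_i+\sum_{j>i,\ \s^{-1}(j)<m}\tau_{ij}\ -\sum_{j<i,\ \s^{-1}(j)>m}\tau_{ij}.
\end{equation}

By (H3) we have $\prod_m(\xi_i-m)=\prod_j(\xi_i-\xi_j)=0$. The $\xi_i$ are therefore simultaneously diagonalizable, and each joint eigenvalue is a permutation of $(1,\ldots,n)$. Thus $N=\bigoplus_{g\in G}N_g$, where the {\em weight space} of $g=(\s;c)$ is
$$N_g:=\{v\in N\ |\ \xi_{\s(m)}v=mv\ \text{ and }\ t_{\s(m)}v=\zeta^{c_m}v\ \text{ for all }m\}.$$
The operator
\begin{equation}\label{proj}
\Pi_\s:=\prod_{1\le m<l\le n}\frac{l-\xi_{\s(m)}}{l-m}
\end{equation}
is the identity on each $N_{(\s;c)}$. It vanishes on all other weight spaces, since it kills an eigenvector unless the eigenvalue of $\xi_{\s(m)}$ is at most $m$ for every $m$.

\begin{lem}\label{inter}
Let $v\in N_g$, with $g=(\s;c)$. Set $d=\s^{-1}(i+1)-\s^{-1}(i)$. Let $\delta=1$ if $g$ prescribes equal colors at $i$ and $i+1$, and $\delta=0$ otherwise. Then
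$$\varphi_iv:=s_iv-(\delta/d)\,v$$
lies in $N_{s_ig}$, and $\varphi_i\varphi_iv=(1-\delta/d^2)\,v$.
\end{lem}
\begin{proof}
Write $\xi_iv=mv$ and $\xi_{i+1}v=(m+d)v$. Since $\pi v=\delta v$, the relations \eqref{cross} give $\xi_{i+1}\varphi_iv=m\,\varphi_iv$ and $\xi_i\varphi_iv=(m+d)\varphi_iv$. The other eigenvalues are clear. Passing to $s_ig$ changes $d$ into $-d$, and $(s_i+\delta/d)(s_i-\delta/d)=1-\delta/d^2$.
\end{proof}

\section{Commuting operators on $R$}
For $i\ne j$, consider the operator on $Q$
$$\partial_{ij}:=x_j\,\frac{1-(ij)}{x_i-x_j}.$$
It preserves degree, commutes with multiplication by symmetric polynomials, and satisfies $\partial_{ij}+\partial_{ji}=(ij)-1$. Given a Hecke module $N$, let $G$ act diagonally on $Q\otimes N$, and set
\begin{equation}\label{xi}
\theta_{ij}:=\overline{\partial_{ij}\otimes(ij)},\qquad
\xi_i:=1\otimes\xi_i+\sum_{j<i}\theta_{ji}-\sum_{j>i}\theta_{ij}.
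\end{equation}
These are vector-valued operators of Cherednik and Dunkl--Opdam type, with the derivative term removed (see \cite{Cher,DL,DO}). The case $N=\KK$ is, up to normalization, the one Griffeth \cite{Gri} applied to $Q_G$. The point for us is that the construction returns an object of the same kind as $N$, so that it can be iterated. The operator $\omega$ in the proof is that of Knop and Sahi \cite{KS}.

\begin{thm}\label{induce}
The operators \eqref{xi} make $Q\otimes N$ a Hecke module. They commute with multiplication by the elements of $Q^G$, and by $x_1\cdots x_n$.
\end{thm}
\begin{proof}
The operator $\partial_{ij}\otimes(ij)$ commutes with these multiplications. So does its average, because the polynomials in question are eigenvectors of $\TT$. It is also clear that the $\xi_i$ commute with $\TT$.

We have $\s\theta_{ij}\s^{-1}=\theta_{\s(i)\s(j)}$. Hence $s_i$ commutes with $\xi_j$ for $j\neq i,i+1$, and
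$$\xi_{i+1}-s_i\xi_is_i=1\otimes\tau_{i,i+1}+\theta_{i,i+1}+\theta_{i+1,i}
=\overline{1\otimes s_i+(s_i-1)\otimes s_i}=\overline{s_i\otimes s_i}.$$
This is (H2), so \eqref{cross} and \eqref{conj} hold on $Q\otimes N$.

A direct calculation gives $(\partial_{1j}-(1j))\,x_1=x_1\partial_{1j}$ on $Q$. Tensoring with $(1j)$ and averaging, we get $(\theta_{1j}-\tau_{1j})\,x_1=x_1\theta_{1j}$. The $\theta_{ij}$ with $i,j\ne1$ commute with $x_1$. Therefore
$$x_1\xi_i=(\xi_i-\tau_{1i})\,x_1\quad(i>1),\qquad x_1\xi_1=\Big(\xi_1+\sum_{j>1}\tau_{1j}\Big)x_1 .$$
Let $\gamma$ be the cycle $m\mapsto m+1$, with indices taken modulo $n$. By \eqref{conj}, these identities say that $x_1\xi_{m+1}=\gamma\xi_m\gamma^{-1}x_1$. In terms of $\omega:=\gamma^{-1}x_1$, they become
\begin{equation}\label{omega}
\xi_m\,\omega=\omega\,\xi_{m+1}\qquad(m\in\ZZ/n\ZZ).
\end{equation}

A subspace that contains $1\otimes N$ and is stable under $S_n$ and $\omega$ is stable under all the $x_i$, and so equals $Q\otimes N$. We use this twice, noting that the $\theta_{ij}$ vanish on $1\otimes N$.

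First, since $\pi$ commutes with all the $\xi_j$, the relations \eqref{cross} imply
$$s_i\xi_i\xi_{i+1}=\xi_{i+1}\xi_is_i,\qquad s_i\xi_{i+1}\xi_i=\xi_i\xi_{i+1}s_i,\qquad s_i[\xi_l,\xi_m]=[\xi_{s_i(l)},\xi_{s_i(m)}]s_i .$$
Together with \eqref{omega}, this shows that the common kernel of the commutators $[\xi_l,\xi_m]$ is such a subspace. This proves (H1).

Second, $e_j(\xi_1,\ldots,\xi_n)$ commutes with $\omega$. It also commutes with $s_i$, because $\xi_i+\xi_{i+1}$ and $\xi_i\xi_{i+1}$ do. The kernel of $e_j(\xi_1,\ldots,\xi_n)-e_j(1,\ldots,n)$ is thus such a subspace, which proves (H3).
\end{proof}

Starting from $N=\KK$ and applying the theorem $k$ times, we make $R$ a Hecke module. Explicitly,
\begin{equation}\label{xiR}
\xi_i=i+\sum_{j<i}\Theta_{ji}-\sum_{j>i}\Theta_{ij},\qquad
\Theta_{ij}=\sum_{\nu=1}^k\overline{1^{\otimes(\nu-1)}\otimes\partial_{ij}\otimes(ij)^{\otimes(k-\nu)}} .
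\end{equation}
These operators are $\Lambda$-linear and preserve multidegree. In particular, $\CC$ is a Hecke module.

\section{A weight basis of $\CC$}
For $\bg\in G^k$, define the polynomial
$$E_\bg:=\Pi_{\s_1\cdots\s_k}\,\x_\bg .$$
It has the same multidegree as $\x_\bg$, and by \eqref{color} it has weight $g_1\cdots g_k$. For example, with $r=1$, $n=3$ and $k=2$, we get
$$E_{(213,213)}=\tfrac12(2-\xi_1)(3-\xi_1)(3-\xi_2)\,x_2y_1=x_2y_1+x_3y_1+\tfrac12(x_2y_3+x_3y_2).$$
We extend the order $\prec$ lexicographically from $G$ to $G^k$.

\begin{prop}\label{weights}
In $\CC$, the difference $E_\bg-\x_\bg$ is a combination of compact monomials $\x_{\bg'}$ with $\bg'\prec\bg$. Consequently, the $E_\bg$ with $g_1\cdots g_k=g$ form a basis of $\CC_g$.
\end{prop}
\begin{proof}
For $p>q$ we have
$$\partial_{ij}(x_i^px_j^q)=\sum_{l=q}^{p-1}x_i^lx_j^{p+q-l}=-\partial_{ij}(x_i^qx_j^p).$$
So, for $i<j$ and modulo monomials $\prec\x^\ba$, the polynomial $\partial_{ij}\x^\ba$ equals $-\x^\ba$ if $a_i<a_j$, and $0$ otherwise. For any Hecke module $N$ and $w\in N$, it follows that
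$$\xi_i(\x^\ba\otimes w)\equiv\x^\ba\otimes\Big(\xi_i+\sum_{j>i,\ a_j>a_i}\tau_{ij}-\sum_{j<i,\ a_j<a_i}\tau_{ij}\Big)w$$
modulo $\sum_{\bb\prec\ba}\x^\bb\otimes N$. If $\ba$ is classified by $(\s;c)$ and $i=\s(m)$, the operator in parentheses is the right-hand side of \eqref{conj}. Taking $w=\s v$, we obtain
$$\xi_{\s(m)}(\x^\ba\otimes\s v)\equiv\x^\ba\otimes\s\xi_mv .$$

Apply this with $N=Q_G^{\otimes(k-1)}$, $\x^\ba=\x_{g_1}$ and $v=\x_{(g_2,\ldots,g_k)}$, and straighten the lower terms by Lemma \ref{straight}. By induction on $k$, we find that
$$\xi_{\s_1\cdots\s_k(m)}\,\x_\bg\in m\,\x_\bg+\sum_{\bg'\prec\bg}\KK\,\x_{\bg'} .$$
The $\xi_i$ are thus triangular in the basis of compact monomials, and the first assertion follows from \eqref{proj}. The $E_\bg$ then form a basis of $\CC$ made of weight vectors, which gives the second.
\end{proof}

\section{Simple Hecke modules}
Take $k=1$ for the moment, so that $Q_G$ has the one-dimensional weight spaces $\KK E_g$. For a partition $\mu$, let $Q_{\le\mu}\subseteq Q_G$ be the span of the monomials $\x^\ba$ with $\ba^+\le\mu$, and define $Q_{<\mu}$ likewise. These are Hecke submodules, and $Q_{\le\mu}$ has basis $\{E_g\ |\ f(g)\le\mu\}$. When $\mu$ is of the form $f(g)$, the quotient
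$$D_\mu:=Q_{\le\mu}/Q_{<\mu}$$
is a {\em descent representation} in the sense of \cite{ABR,BaBi}. Its simplicity is due to Griffeth \cite{Gri}, and the classification below is the usual one at a regular central character (compare \cite{Rod}). We include the short proof.

\begin{prop}\label{simple}
The finite-dimensional simple Hecke modules are the $D_\mu$.
\end{prop}
\begin{proof}
The weights of $D_\mu$ are the $g=(\s;c)$ with $f(g)=\mu$. This condition prescribes $c$, and it prescribes the relative order of $\s(m)$ and $\s(m+1)$ whenever $c_m=c_{m+1}$. The permutations $\s$ that occur are thus the linear extensions of a poset. Any two of them are joined by steps $\s\mapsto s_i\s$ through linear extensions. Such a step cannot have both $\delta=1$ and $d=\pm1$ in Lemma \ref{inter}, so $\varphi_i$ is injective on the corresponding weight space. A nonzero submodule of $D_\mu$ contains one of the $E_g$, and hence all of them. So $D_\mu$ is simple.

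Next, let $v\ne0$ have weight $g$ in some Hecke module. By \eqref{cross} and induction on the length of $\rho\in S_n$, the vector $\xi_i\rho v-\rho\,\xi_{\rho^{-1}(i)}v$ is a combination of vectors $\rho'v$ with $\rho'$ shorter than $\rho$. The span $M$ of the $\rho v$ is therefore a submodule. Adding these vectors one at a time by increasing length, we get a flag whose quotients are zero or one-dimensional of weight $\rho g$. Hence $\dim M_g=1$.

Now let $L$ be simple, and pick $g$ with $L_g\ne0$. Set $D=D_{f(g)}$, and apply the above to $v=(v_1,v_2)\in L\oplus D$, with $v_1$ and $v_2$ nonzero of weight $g$. Since $\dim M_g=1$, the module $M$ contains neither summand, and so it meets both trivially. It projects isomorphically on each of them, whence $L\simeq D$.
\end{proof}

\section{Young symmetrizers}
Let $\la=(\la^0,\ldots,\la^{r-1})$ be an $r$-tuple of partitions of total size $n$, drawn in French notation. Number its cells $1,\ldots,n$ in {\em reading order}: one diagram after the other, the rows of each from top to bottom, and each row from left to right. The cells of $\la^j$ are given color $j$. A standard tableau $T\in\SYT(\la)$ increases along rows and up columns, and we view it as the permutation sending $i$ to the entry $T(i)$ of cell $i$.

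Let $\Row$ and $\Col$ be the groups of row and column permutations of the cells. Let $\pi_\la\in\KK\TT$ project on the vectors whose color at each position $i$ is that of cell $i$. The {\em Young symmetrizer} is
$$\eps=\eps_\la:=\sum_{\alpha\in\Col}\ \sum_{\rho\in\Row}\sgn(\alpha)\,\alpha\rho\,\pi_\la .$$
We use the following classical facts (see e.g., \cite{ATY,JK}). The element $\eps_\la$ is a nonzero multiple of an idempotent. The left ideals $V^\la=\KK G\,\eps_\la$ are the irreducible $G$-modules, and $V^\la$ has basis $\{T\eps_\la\ |\ T\in\SYT(\la)\}$. For any $G$-module $N$, the map $u\eps\otimes\eps v\mapsto u\eps v$ identifies $V^\la\otimes\eps N$ with the $\la$-isotypic component of $N$.

For $S\in\SYT(\la)$, set $g_S:=(S^{-1};c)$, where $c_m$ is the color of the cell containing $m$. Thus a vector has weight $g_S$ when it has the colors of $\la$ and each $\xi_i$ acts on it by $S(i)$. The next lemma is a variant, for the $E_g$, of the theorem of \cite{ATY}.

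\begin{lem}\label{span}
The space $\eps\,Q_{\le\mu}$ is spanned by the $\eps E_{g_S}$ with $S\in\SYT(\la)$ and $f(g_S)\le\mu$.
\end{lem}
\begin{proof}
Let $h(i)$ be the number of rows that come after the row of cell $i$ in reading order. The {\em level} of $\ba$ is the pair $(\ba^+,\sum_ih(i)a_i)$, and levels are compared lexicographically. A drop lowers the level unless it takes place within a row. So if $\bb\prec\ba$, then either $\bb$ has lower level, or $\bb$ is a row rearrangement of $\ba$. In the latter case $\eps\x^\bb=\eps\x^\ba$.

Let $L\subseteq Q_G$ be the span of the $\eps\x^\bb$ of level lower than that of $\ba$. By induction on the level, it suffices to show that $\eps\x^\ba$ lies in $L$, or in $L+\KK\,\eps E_{g_S}$ for some $S$ with $f(g_S)=\ba^+$. We may assume that $\x^\ba$ has the colors of $\la$, since otherwise $\eps\x^\ba=0$. We may also assume that $\ba$ decreases weakly along each row.

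\emph{Case 1: $\x^\ba$ is not a descent monomial.} Apply $\eps$ to the relation of Lemma \ref{straight}. This shows that a positive integer multiple of $\eps\x^\ba$ lies in $L$.

\emph{Case 2: some cell $i$ lies immediately above a cell $j$, with $a_i\ge a_j$.} Let $A$ consist of $i$ and the cells to its left, and $B$ of $j$ and the cells to its right. Let $\Sigma$ be the sum of all permutations of $A\cup B$. The set $A\cup B$ has one more cell than the row of $j$, so each of its images under $\Row$ has two cells in one column. This gives the Garnir relation $\eps\Sigma=0$. The exponents on $A$ are all at least as large as those on $B$, and $h$ is larger on $A$ than on $B$. Each term of $\Sigma\x^\ba$ is thus either a row rearrangement of $\x^\ba$ or of lower level. Again, a positive integer multiple of $\eps\x^\ba$ lies in $L$.

\emph{Case 3: neither of the above holds.} Then $\x^\ba=\x_g$ for some $g=(\s;c)$, and $\ba$ decreases strictly up the columns. So $S=\s^{-1}$ is standard, and $g=g_S$. By Proposition \ref{weights}, $\x_g$ is a combination of elements $E_{g'}$ with $g'\preceq g$. If $\x_{g'}$ has lower level, then $\eps E_{g'}\in L$ by the same proposition. Otherwise $\x_{g'}$ is a row rearrangement of $\x_g$. As the rows are intervals of positions, this implies $g'\in\Row\cdot g$.

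It remains to see that $\eps E_{g'}\in\KK\,\eps E_g$ for every $g'\in\Row\cdot g$. If $g'\ne g$, there are adjacent cells $i,i+1$ of a row for which Lemma \ref{inter}, applied to $E_{g'}$, has $\delta=1$ and $d<0$. Since $\eps s_i=\eps$, we get
$$(1-1/d)\,\eps E_{g'}=\eps\,\varphi_iE_{g'}\in\KK\,\eps E_{s_ig'},$$
with $1-1/d\neq0$. Repeating this step sorts the rows, and leads to $g$.
\end{proof}

This property of the first power passes to all Hecke modules.

\begin{prop}\label{transfer}
For every finite-dimensional Hecke module $N$, the map
$$\Phi_N:\bigoplus_{S\in\SYT(\la)}N_{g_S}\longrightarrow\eps_\la N,\qquad (v_S)\longmapsto\sum_S\eps_\la v_S,$$
is bijective.
\end{prop}
\begin{proof}
Both sides are exact functors of $N$, and $\Phi$ is natural. So if $\Phi$ is bijective for two terms of a short exact sequence, it is bijective for the third.

For $N=Q_G$, the map is onto by Lemma \ref{span}. Both sides have dimension $|\SYT(\la)|$, because $Q_G$ is the regular representation, so the map is bijective. It is then injective for the submodules $Q_{\le\mu}$ and $Q_{<\mu}$, and onto for them by Lemma \ref{span} again. Hence it is bijective for each $D_\mu$. We conclude by Proposition \ref{simple} and induction on the length of $N$.
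\end{proof}

\section{A basis for every component of $\CC$}
Let $\mathcal G(\la)$ be the set of $\bg\in G^k$ such that $g_1\cdots g_k=g_S$ for some $S\in\SYT(\la)$. For such a $\bg$, and for $T\in\SYT(\la)$, define
\begin{equation}\label{F}
F_T^{\bg}:=T\eps_\la E_\bg=T\,\eps_\la\ \prod_{i=1}^n\ \prod_{l>S(i)}\frac{l-\xi_i}{l-S(i)}\ \ \x_\bg ,
\end{equation}
where $l$ runs up to $n$, and the $\xi_i$ are the operators \eqref{xiR}.

\begin{thm}\label{main}
Let $r,n,k\ge1$.
\begin{enumerate}
\item For each $\bg\in\mathcal G(\la)$, the map $T\eps_\la\mapsto F_T^\bg$ is a $G$-isomorphism from $V^\la$ onto a submodule of $R$ of multidegree $(\fmaj(g_1),\ldots,\fmaj(g_k))$.
\item The $F_T^\bg$, with $T\in\SYT(\la)$ and $\bg\in\mathcal G(\la)$, form a basis of the $\la$-isotypic component of $\CC=Q_G^{\otimes k}$. They also form a $\Lambda$-basis of the $\la$-isotypic component of $R$.
\end{enumerate}
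\end{thm}
\begin{proof}
By Proposition \ref{weights}, the $E_\bg$ with $\bg\in\mathcal G(\la)$ form a basis of $\bigoplus_S\CC_{g_S}$. By Proposition \ref{transfer}, the $\eps_\la E_\bg$ form a basis of $\eps_\la\CC$. Hence the $T\eps_\la E_\bg$ form a basis of the $\la$-isotypic component of $\CC$. In particular, the $G$-linear map $u\eps_\la\mapsto u\eps_\la E_\bg$ from $V^\la$ to $R$ is injective, which proves (1).

Letting $\la$ vary, we obtain a homogeneous basis of $\CC$, and thus a $\Lambda$-basis of $R$. Multiplication by $\Lambda$ preserves isotypic components, so the last assertion follows.
\end{proof}

In the terminology of \cite{Gil}, this is a higher Specht basis of $\CC$. It follows that the multigraded multiplicity of $V^\la$ in $\CC$ is
$$\sum_{\bg\in\mathcal G(\la)}q_1^{\fmaj(g_1)}\cdots q_k^{\fmaj(g_k)} .$$
A formula of this kind for $r=1$ is the main result of \cite{Rom}. Theorem \ref{main} attaches an irreducible submodule to each of its terms.

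\section{The trivial and alternating components of $\CC$}
The trivial representation has $\la^0=(n)$, and its only tableau gives $g_S=1$. The alternating representation $\det$ has a single column, of color $1$ modulo $r$. Its only tableau gives $g_S=\zeta w_0:=(w_0;1,\ldots,1)$, where $w_0=n\cdots2\,1$. In both cases $\pi_\la$ fixes the relevant $E_\bg$.

\begin{cor}\label{triv}
The polynomials
$$\sum_{\rho\in S_n}\rho\,\Pi_{\rm id}\,\x_\bg\qquad(g_1\cdots g_k=1)$$
form a $\Lambda$-basis of the diagonally invariant polynomials. The polynomials
$$\sum_{\rho\in S_n}\sgn(\rho)\,\rho\,\Pi_{w_0}\,\x_\bg\qquad(g_1\cdots g_k=\zeta w_0)$$
form a $\Lambda$-basis of the diagonally alternating polynomials. \qed
\end{cor}

To see the effect of the projection, take $r=1$, $n=3$ and $k=4$, with variables $x,y,z,w$. There are three compact monomials of multidegree $(1,1,1,1)$ with $g_1g_2g_3g_4=1$, namely
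$$x_2y_1z_2w_1,\qquad x_3y_1z_2w_1,\qquad x_2y_3z_2w_1 .$$
The last two have the same orbit sum in $\CC$, which is
$$U=2\sum_ix_iy_iz_iw_i-\Big(\sum_ix_iz_i\Big)\Big(\sum_iy_iw_i\Big).$$
So plain symmetrization fails here too. On the other hand,
\begin{align*}
\Pi_{\rm id}(x_3y_1z_2w_1)&=x_3y_1z_2w_1+x_3y_2z_1w_2+\tfrac12(x_3y_1z_2w_3+x_3y_2z_1w_3),\\
\Pi_{\rm id}(x_2y_3z_2w_1)&=x_2y_3z_2w_1+x_3y_2z_3w_1-x_2y_3z_1w_2-x_3y_2z_1w_3 .
\end{align*}
These symmetrize to $2U+U'$ and $2U-2U'$, where $U'$ is the orbit sum of $x_1y_2z_3w_1$.

\section{The groups $G(r,p,n)$}
Let $p$ divide $r$, and let $H=G(r,p,n)$ be the normal subgroup of $G$ defined by $\sum_mc_m\equiv0\pmod p$. The Weyl groups of type $D$ are the case $r=p=2$. The coinvariant space $Q_H$ is the quotient of $Q_G$ by the ideal generated by $(x_1\cdots x_n)^{r/p}$, and $G$ still acts on it. As in \cite{BaBi,Gri}, set
$$G_p:=\{g\in G\ |\ f_n(g)<r/p\},$$
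which has $|H|$ elements.

\begin{thm}\label{grpn}
The $F_T^\bg$ with $\bg\in\mathcal G(\la)\cap G_p^{\,k}$ form a basis of the $\la$-isotypic component of the $G$-module $Q_H^{\otimes k}$. As $\la$ varies, they form a basis of $R$ over $(Q^H)^{\otimes k}$. Over the same ring, a basis of $R^H$ is given by the polynomials
$$\sum_{\rho\in S_n}\rho\,\Pi_{\rm id}\,\x_\bg,$$
where $\bg\in G_p^{\,k}$ and $g_1\cdots g_k$ is a scalar whose $p^{\rm th}$ power is $1$.
\end{thm}
\begin{proof}
The operators \eqref{xiR} commute with multiplication by $x_1^{(\nu)}\cdots x_n^{(\nu)}$ for each $\nu$, by Theorem \ref{induce}. So $Q_H^{\otimes k}$ is a quotient Hecke module of $\CC$. If some $g_\nu$ is not in $G_p$, then $\x_\bg$ vanishes in this quotient, and so does $E_\bg$. The remaining $|H|^k$ weight vectors $E_\bg$ span the quotient, and hence form a basis of it. The proof of Theorem \ref{main} now applies unchanged, and gives the first two assertions.

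Since $H$ is normal, $V^\la$ has a nonzero $H$-invariant vector only if $H$ acts trivially on it. The $p$ characters of $G/H$ are those for which $\la$ is a single row of color $j$, with $j$ a multiple of $r/p$. For these, $g_S$ is the scalar $\zeta^j$. This gives the last assertion.
\end{proof}

The index set for $R^H$ is the one proposed in \cite{Cas}. To split $Q_H^{\otimes k}$ into irreducible $H$-modules, it only remains to restrict each explicit copy of $V^\la$ to $H$, which is described by Clifford theory (see \cite{Stem}). The exceptional reflection groups are not covered by our method.

\end{document}
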